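\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Exceptional hyperplanes via Artin vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a morphism $\phi:X\ra\PP^n$, Raskin and Smith bounded the dimension of the set of hyperplanes $H$ for which the Gysin map from the compactly supported cohomology of $\phi^{-1}(H)$ to that of $X$ fails to be bijective in high degrees. Their proof rests on the theory of singular support. We give a short proof that uses only classical results from SGA~4. It consists of one application of Artin's vanishing theorem to the complement of the universal hyperplane.
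\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

This note gives a short proof of a theorem of Raskin and Smith \cite{RS22}. The model for their result is Benoist's quantitative version of Bertini's irreducibility theorem.

\begin{theorem}[\cite{Ben11}, Th\'eor\`eme 1.4; see also \cite{PS20}]\label{benoist}
For a geometrically irreducible subvariety $X$ of $\PP^n$, the hyperplanes whose intersection with $X$ fails to be geometrically irreducible form a set of codimension at least $\dim X-1$ in $\check\PP^n$.
\end{theorem}

Components of maximal dimension are counted by compactly supported cohomology in top degree. Raskin and Smith found the corresponding bound in lower degrees, and for arbitrary morphisms to $\PP^n$.

\begin{theorem}[\cite{RS22}, Theorem 1.2]\label{main}
Fix a separably closed field $k$ and a prime power $\ell$ invertible in $k$, and put $\Lambda=\ZZ/\ell\ZZ$. Suppose that $\phi:X\ra\PP^n$ is a $k$-morphism with $X$ separated and of finite type, and write $r$ for the dimension of $X\times_{\PP^n}X$.

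For every $c\geq1$ one can find a closed subscheme $Z_c\subset\check\PP^n$, with $\dim Z_c\leq n-c$, such that for all hyperplanes $H$ outside $Z_c$ the Gysin map
\[
H^{q-2}_c(\phi^{-1}(H),\Lambda(-1))\ra H^q_c(X,\Lambda)
\]
is surjective for $q=r+c$ and bijective for $q>r+c$.
\end{theorem}

We treat all hyperplanes at once. The cones of their Gysin maps are the stalks of a single complex on $\check\PP^n$. By relative purity, this complex is a direct image from the complement of the universal hyperplane. That complement is affine, so Artin's theorem bounds the supports of the cohomology sheaves, and these supports make up $Z_c$. Section 2 carries this out for a complex $\cF$ on $\PP^n$, and Section 3 takes $\cF=R\phi_!\Lambda$.

\subsection{Past results}
The proof in \cite{RS22} works with one hyperplane $i:H\ra\PP^n$ at a time and factors the Gysin map through the cohomology of $i^!\cF$. One factor is handled by Artin vanishing. The other comes from the morphism $i^*\cF(-1)[-2]\ra i^!\cF$, which need not be invertible. To control its cone, Raskin and Smith use Beilinson's theorem on the existence and dimension of the singular support \cite{Bei16}, a transversality criterion \cite{Sai17} which they prove with vanishing cycles, and further estimates on supports. This construction of $Z_c$ is also the one used in the recent work \cite{BBGW26}.

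We keep from \cite{RS22} the passage to $R\phi_!\Lambda$, with its support bound, and the use of Artin's theorem. For the universal hyperplane the morphism above is invertible, so none of the other steps is needed. On the other hand, we do not recover the local information in \cite[Theorem 2.2]{RS22}, which locates the points of $H$ where invertibility can fail.

Our method also has clear precedents. The functor $Rf_*g^*$ below is a variant of Brylinski's Radon transform \cite{Bry86}. In perverse language, our bound on supports is its right $t$-exactness up to shift. This is known: the dual statement is derived from Artin vanishing in the same way by Kiehl--Weissauer \cite[Chapter IV]{KW01} and Rai--Shuddhodan \cite{RaS23}. Lefschetz theorems with perverse coefficients for a \emph{general} hyperplane go back to Beilinson \cite{Bei87} and Deligne \cite[Corollary A.5]{Kat93}, and versions for the Gysin map appear in \cite{RaS23,WZ23}. What we add is the observation that the same support bound, read at special hyperplanes as well, gives all of Theorem \ref{main}. We have not seen this deduction in the literature.

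\section{The Gysin map in the universal family}

\subsection{Notation and setup}
Let $k$ and $\Lambda$ be as in Theorem \ref{main}. Schemes are separated and of finite type over $k$, sheaves are \'etale sheaves of $\Lambda$-modules, and $D(V)$ is the bounded constructible derived category of $V$. A hyperplane is a $k$-point of $\check\PP^n$, and a set of negative dimension is empty. We use freely that $R\phi_!$, and in particular a proper direct image, preserves bounded constructible complexes and commutes with base change. We also use that $H^t_c(W,\Lambda)=0$ for $t>2\dim W$ over a separably closed field. See \cite[XVII, \S5]{SGA4} for these facts.

For a point $v$ of a scheme, $\dim v$ denotes the dimension of its closure, which is the transcendence degree of its residue field over $k$. For a sheaf $\cG$, put
\[
d(\cG)=\sup\{\dim v:\cG_{\bar v}\neq0\},
\]
and let $\supp\cG$ be the closure of the set of points with nonzero geometric stalk. If $\cG$ is constructible, then $\dim\supp\cG=d(\cG)$.

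An effective Cartier divisor $i:E\ra V$ has a class in $H^2_E(V,\Lambda(1))$, obtained from $\mathcal{O}(E)$ and its canonical section by the Kummer sequence \cite[Cycle, 2.1]{Del77}. This class is a morphism $i_*\Lambda(-1)[-2]\ra\Lambda$. Tensoring it with $\cF\in D(V)$ gives
\[
\gamma_E(\cF):i_*i^*\cF(-1)[-2]\ra\cF.
\]
Its adjoint is the usual Gysin morphism $i^*\cF(-1)[-2]\ra i^!\cF$. The class of a divisor commutes with pullback. Hence, if $h:V'\ra V$ is a morphism for which $h^{-1}(E)$ is again a Cartier divisor, then
\begin{equation}\label{pullback}
h^*\gamma_E(\cF)=\gamma_{h^{-1}(E)}(h^*\cF).
\end{equation}

For a hyperplane $H$ and $\cF\in D(\PP^n)$, the morphism $\gamma_H(\cF)$ induces maps on hypercohomology
\[
\gamma_H^q:\HH^{q-2}(H,\cF|_H(-1))\ra\HH^q(\PP^n,\cF).
\]
When $\cF=R\phi_!\Lambda$, base change identifies these two groups with those of Theorem \ref{main}, and $\gamma^q_H$ is the Gysin map as defined in \cite[\S2.1]{RS22}.

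\subsection{The cone of the Gysin map}
Theorem \ref{main} will be read off from the following statement.

\begin{theorem}\label{cone}
Let $\cF\in D(\PP^n)$ and $r\in\ZZ$ satisfy $d(\cH^t\cF)\leq r-t$ for all $t$. There are constructible sheaves $\cC^q$ on $\check\PP^n$, zero for all but finitely many $q\in\ZZ$, with the following properties.
\begin{enumerate}
\item[(a)] For every hyperplane $H$, the stalks $\cC^q_H$ fit into an exact sequence
\[
\cdots\ra\cC^{q-1}_H\ra\HH^{q-2}(H,\cF|_H(-1))\xrightarrow{\gamma^q_H}\HH^q(\PP^n,\cF)\ra\cC^q_H\ra\cdots.
\]
\item[(b)] For every $q$, we have $\dim\supp\cC^q\leq n+r-q$.
\end{enumerate}
\end{theorem}

The proof uses two classical theorems, one for each part.

\begin{theorem}[Relative purity; \cite{SGA4}, XVI, 3.7--3.10]\label{purity}
Let $\pi:V\ra S$ be a smooth morphism of smooth varieties, let $i:E\ra V$ be a divisor that is smooth over $S$, and let $j$ be the inclusion of its complement. For any $\cF\in D(S)$, the Gysin morphism $i^*\pi^*\cF(-1)[-2]\ra i^!\pi^*\cF$ is an isomorphism. Thus the localization triangle of $\pi^*\cF$ takes the form
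\[
i_*i^*\pi^*\cF(-1)[-2]\xrightarrow{\gamma_E(\pi^*\cF)}\pi^*\cF\ra Rj_*j^*\pi^*\cF\xrightarrow{+1}.
\]
\end{theorem}

(The reference treats a single sheaf, and bounded complexes follow by truncation. That the class of $E$ trivializes $R^2i^!\Lambda(1)$ is \cite[Cycle, 2.1.4]{Del77}.)

\begin{theorem}[Artin; \cite{SGA4}, XIV, 3.1]\label{artin}
If $f:U\ra T$ is an affine morphism and $\cG$ is a constructible sheaf on $U$, then $d(R^sf_*\cG)\leq d(\cG)-s$ for all $s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $\pi_1,\pi_2$ be the two projections of $\PP^n\times\check\PP^n$, and let $i:\Phi\ra\PP^n\times\check\PP^n$ be the incidence divisor $\{(x,H):x\in H\}$. Write $U$ for its complement, and put $g=\pi_1|_U$ and $f=\pi_2|_U$.

The divisor $\Phi$ is a projective bundle over $\PP^n$, so Theorem \ref{purity} applies with $\pi=\pi_1$ and $E=\Phi$. Applying $R\pi_{2*}$ gives a triangle
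\begin{equation}\label{triangle}
R\pi_{2*}\,i_*i^*\pi_1^*\cF(-1)[-2]\ra R\pi_{2*}\,\pi_1^*\cF\ra Rf_*\,g^*\cF\xrightarrow{+1}.
\end{equation}
Since $\pi_2$ is proper, the first two terms are bounded and constructible, and therefore so is the third. Define $\cC^q=\cH^q(Rf_*g^*\cF)$.

(a) The fiber of $\pi_2$ over $H$ is $\PP^n$. On this fiber, $\pi_1^*\cF$ restricts to $\cF$, and $\Phi$ restricts to the divisor $H$. By proper base change and \eqref{pullback}, the stalk at $H$ of the first arrow of \eqref{triangle} is $R\Gamma(\PP^n,\gamma_H(\cF))$. The required sequence is thus the long exact sequence of the stalk of \eqref{triangle} at $H$.

(b) As $\Phi$ is a hyperplane section in the Segre embedding, $U$ is affine, and so $f$ is an affine morphism. The fibers of $g$ have dimension $n$, so $d(g^*\cH^t\cF)\leq n+r-t$. In the spectral sequence
\[
E_2^{s,t}=R^sf_*(g^*\cH^t\cF)\Longrightarrow\cC^{s+t},
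\]
Theorem \ref{artin} therefore gives $d(E_2^{s,t})\leq n+r-(s+t)$. Wherever $\cC^q$ has a nonzero stalk, so does some $E_2^{s,t}$ with $s+t=q$. Hence $d(\cC^q)\leq n+r-q$.
\end{proof}

\begin{remark}
For special $H$, the stalk $\cC^q_H$ may differ from $\HH^q(\PP^n\setminus H,\cF)$. The proof never compares them, because base change is applied only to the proper map $\pi_2$. This is why no transversality condition on $H$ appears.
\end{remark}

\section{Proof of Theorem \ref{main}}

We may assume that $X$ is nonempty. Put $\cF=R\phi_!\Lambda\in D(\PP^n)$. We first check that $d(\cH^t\cF)\leq r-t$, as in \cite[\S3]{RS22}. Suppose that $y\in\PP^n$ is a point at which the stalk $(\cH^t\cF)_{\bar y}=H^t_c(X_{\bar y},\Lambda)$ is nonzero. Then $X_y$ is nonempty and $t\leq2\dim X_y$. The fiber of $X\times_{\PP^n}X$ over $y$ is $X_y\times_yX_y$, which has dimension $2\dim X_y$. Adding transcendence degrees, we get
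\[
r\geq\dim y+2\dim X_y\geq\dim y+t,
\]
as required.

Now take the sheaves $\cC^q$ of Theorem \ref{cone}, and set
\[
Z_c=\bigcup_{q\geq r+c}\supp\cC^q,
\]
with its reduced structure. The union is finite, so $Z_c$ is closed, and $\dim Z_c\leq n-c$ by (b). If $H\notin Z_c$, then $\cC^q_H=0$ for all $q\geq r+c$. By (a), the Gysin map $\gamma_H^q$ is then surjective for $q\geq r+c$ and injective for $q\geq r+c+1$. This proves Theorem \ref{main}. \qed

\begin{remark}
The last paragraph applies to any $\cF$ as in Theorem \ref{cone}, that is, to any complex in perverse degrees $\leq r$. This gives the extension noted at the end of \cite{RS22}. It also applies to hyperplanes defined over a separably closed extension of $k$, by taking stalks at the corresponding geometric points.
\end{remark}

\begin{remark}
Suppose that $\phi$ is defined over a field $k'$ whose separable closure is $k$. Then the first arrow of \eqref{triangle} can be formed over $k'$, and by proper base change its cone pulls back to $Rf_*g^*\cF$. So $Z_c$ is defined over $k'$, and for a $k'$-rational hyperplane the sequence in (a) is $\mathrm{Gal}(k/k')$-equivariant. This recovers the rationality statements of \cite[\S1]{RS22}.
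\end{remark}

\end{document}
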